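\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Hset}{\mathbb{H}}

\title{The J\o rgensen numbers of Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The J\o rgensen number of a two generator Kleinian group is the infimum of
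$|\tr^2X-4|+|\tr[X,Y]-2|$ over its generating pairs $(X,Y)$.
Yamashita and Yamazaki proved that every $r\geq1$ is a J\o rgensen number,
using groups with torsion when $r<4$.
We prove that $r$ is the J\o rgensen number of a classical Schottky group
if and only if $r>2$.
For arbitrary Schottky groups the condition is $r>j_0$, where $j_0$ is a
constant with $4/3\leq j_0<5/3$, and torsion-free groups realize only
countably many further values.
We also realize every $r\geq1$ by a Fuchsian group.
\end{abstract}

\maketitle

\section{Introduction}

For $X,Y\in\PSL(2,\Cset)$, put
\[
  J(X,Y):=|\tr^2X-4|+|\tr[X,Y]-2|,\qquad [X,Y]=XYX^{-1}Y^{-1}.
\]
J\o rgensen's inequality \cite{Jo} says that $J(X,Y)\geq1$ whenever
$\langle X,Y\rangle$ is a non-elementary Kleinian (that is, discrete) group.
The \emph{J\o rgensen number} $J(G)$ of such a group $G$ is the infimum of
$J(X,Y)$ over all pairs which generate $G$.
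Oichi and Sato \cite{OS} asked which real numbers occur as $J(G)$, and
Yamashita and Yamazaki \cite{YY} proved that every $r\geq1$ does.
Their groups for $r<4$ have elements of order two and three, and the
computation of $J(G)$ relies on them.
This leaves the following question.

\begin{question}
Which real numbers are J\o rgensen numbers of classical Schottky groups?
Of Schottky groups? Of torsion-free Kleinian groups?
\end{question}

Recall that a Schottky group is \emph{classical} if some set of its generators
pairs disjoint round circles.
The known results on these groups stop at the number $4$.
Gilman \cite{Gi} and Sato \cite{Sa1,Sa2} showed that $4$ is the best lower
bound for Fuchsian Schottky groups and for classical Schottky groups of real
type.
Oichi and Sato \cite{OS} announced that every $r>4$ is realized by a classical
Schottky group, and \cite{YY} realizes every $r\geq4$ by a free group.
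It is pointed out in \cite{YY} that no classical Schottky group with $J(G)<4$
was known.
We show that such groups exist, and we find the exact range.

\begin{theorem}\label{thm:main}
A real number $r$ is the J\o rgensen number of a classical Schottky group of
rank two if and only if $r>2$.
Each $r>2$ is realized by a continuum of pairwise non-conjugate classical
Schottky groups.
\end{theorem}

The groups are explicit. For instance,
\begin{equation}\label{eqn:example}
  z\mapsto\frac32\cdot\frac{z-i}{z-21i},\qquad
  z\mapsto-\frac32\cdot\frac{z+i}{z+21i}
\end{equation}
generate a classical Schottky group whose J\o rgensen number is exactly
$3.795$.
The lower bound comes from a sharp form of J\o rgensen's inequality:
$J(X,Y)>2$ for any two non-commuting elements of a classical Schottky group
of any rank.
The closest earlier result that we know for non-real groups is due to Gilman
and Waterman \cite{GW}, who determined which groups with two parabolic
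generators can be defined by circles, tangencies being allowed.

For torsion-free groups, Callahan \cite{Ca} showed that the value $1$ is
realized only by the figure-eight knot group.
Our second theorem shows that the theorem of Yamashita and Yamazaki holds
without torsion for $r\geq5/3$, and fails without torsion for all but
countably many $r<4/3$.

\begin{theorem}\label{thm:free}
There is a constant $j_0$ with $4/3\leq j_0<5/3$ such that:
\begin{enumerate}
\item $r$ is the J\o rgensen number of a Schottky group of rank two if and
only if $r>j_0$;
\item a torsion-free non-elementary two generator Kleinian group $G$ with
$J(G)<j_0$ has finite covolume.
\end{enumerate}
In particular, the J\o rgensen numbers of torsion-free groups form the union
of $(j_0,\infty)$ and a countable set.
\end{theorem}

We do not determine the exact value of $j_0$; see Question~\ref{q:j0}.
If torsion is allowed, the whole range is already covered by one family of
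Fuchsian groups.

\begin{theorem}\label{thm:fuchs}
Every $r\geq1$ is the J\o rgensen number of a Fuchsian group isomorphic to
$\PSL(2,\Zset)$.
\end{theorem}

Theorem~\ref{thm:main} is proved in section~\ref{sec:lower} for $r\leq2$ and in
section~\ref{sec:upper} for $r>2$.
Section~\ref{sec:free} contains the proof of Theorem~\ref{thm:free} and an
application to non-classical Schottky groups.
Theorem~\ref{thm:fuchs} is proved in section~\ref{sec:fuchs}.

\section{The proof for the case $r\leq2$}\label{sec:lower}

We represent M\"obius transformations by matrices in $\SL(2,\Cset)$, and write
\[
  \beta(X):=\tr^2X-4,\qquad \gamma(X,Y):=\tr[X,Y]-2 .
\]
If $\tr X=\tr Z=x$ and $\tr XZ^{-1}=y$, then Fricke's identity
$\tr[X,Z]=2x^2+y^2-x^2y-2$ becomes
\begin{equation}\label{eqn:fricke}
  \gamma(X,Z)=(y-2)(y+2-x^2).
\end{equation}
Taking $Z=YXY^{-1}$, we get the identity used by J\o rgensen \cite{Jo}:
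\begin{equation}\label{eqn:conj}
  \gamma(X,YXY^{-1})=\gamma(X,Y)\bigl(\gamma(X,Y)-\beta(X)\bigr).
\end{equation}
The translation length of a loxodromic element $X$ is denoted by $\ell(X)$.

\subsection{The basic configuration}

\begin{lemma}\label{lem:axis}
Let $X$ be loxodromic with axis $\alpha\subset\Hset^3$, let
$Z\in\PSL(2,\Cset)$, and let $\delta$ be the distance between $\alpha$ and
$Z(\alpha)$. Then
\[
  J(X,Z)\geq|\beta(X)|\cosh^2(\delta/2).
\]
\end{lemma}

\begin{proof}
Normalize so that $X$ is diagonal, and write
$Z=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.
Then $\gamma(X,Z)=-\beta(X)bc$, so $J(X,Z)=|\beta(X)|(1+|bc|)$.
The complex distance $\eta$ between $\alpha$ and $Z(\alpha)$ satisfies
$\cosh\eta=\pm(ad+bc)$. Hence
\[
  \cosh\delta=\tfrac12\bigl(|\cosh\eta+1|+|\cosh\eta-1|\bigr)
  =|ad|+|bc|\leq1+2|bc|,
\]
that is, $\cosh^2(\delta/2)\leq1+|bc|$.
\end{proof}

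By a \emph{disk} we mean a closed round disk in $\Chat$.

\begin{lemma}\label{lem:disks}
Let $X$ be loxodromic and $Z\in\PSL(2,\Cset)$. Suppose that there are disks
$D$ and $D'$ such that
\[
  X(D)\cap D=\emptyset,\qquad X(D')\cap D'=\emptyset,\qquad
  Z(\Chat\setminus\Int D)=D'.
\]
Then $J(X,Z)>4\cosh^2(\ell(X)/2)$.
\end{lemma}

\begin{proof}
Normalize so that $X(z)=\lambda z$ with $|\lambda|=e^{\ell(X)}$.
The axis $\alpha$ joins $0$ to $\infty$, and $\beta(X)=(\lambda-1)^2/\lambda$.
Define $h\geq0$ by
\[
  \cosh h=\frac{1+|\lambda|}{|\lambda-1|}.
\]
Let $H$ and $H'$ be the closed half-spaces of $\Hset^3$ which meet $\Chat$ in
$D$ and $D'$.

The disk $D$ contains no fixed point of $X$, so it has a Euclidean center $m$
and a radius $\rho<|m|$.
Since $D$ and $\lambda D$ are disjoint, $|\lambda-1||m|>(1+|\lambda|)\rho$.
The hyperbolic cosine of the distance from $\alpha$ to $H$ is $|m|/\rho$.
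Hence this distance is greater than $h$.
In the same way, the distance from $\alpha$ to $H'$ is greater than $h$.

Now $Z$ maps the complement of $H$ onto the interior of $H'$.
Thus $Z(\alpha)$ lies in $H'$, at distance greater than $h$ from the plane
$\partial H'$, while $\alpha$ lies on the other side of this plane.
It follows that $\delta>2h$, and Lemma~\ref{lem:axis} gives
\[
  J(X,Z)>\frac{|\lambda-1|^2}{|\lambda|}\cdot
  \frac{(1+|\lambda|)^2}{|\lambda-1|^2}=4\cosh^2(\ell(X)/2).\qedhere
\]
\end{proof}

\subsection{The Cayley tree}

Let $G$ be a classical Schottky group of rank $n\geq2$.
By definition, $G$ has a free basis $A_1,\dots,A_n$, and there are pairwise
disjoint disks $D_s$, indexed by $s\in\{A_1^{\pm1},\dots,A_n^{\pm1}\}$, such
that
\[
  s(\Chat\setminus\Int D_{s^{-1}})=D_s .
\]

\begin{remark}\label{rem:marked}
Lemma~\ref{lem:disks} applies to $X=A_1$ and $Z=A_2$, with $D=D_{A_2^{-1}}$
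and $D'=D_{A_2}$. So $J(A_1,A_2)>4$ for generators which pair the circles.
Values below $4$ can only come from other generating pairs.
\end{remark}

The next lemma shows that pairs of \emph{conjugate} elements behave like the
pair $(A_1,A_2)$.

\begin{lemma}\label{lem:tree}
Let $X,Y\in G$ be non-commuting elements. Then $X$ and $Z=YXY^{-1}$ satisfy
the hypotheses of Lemma~\ref{lem:disks}.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the Cayley tree of $G$ with respect to $A_1,\dots,A_n$.
The group acts freely on $\mathcal T$ from the left.
To an oriented edge $e=(g,gs)$ we attach the disk $D_e:=g(D_s)$, and we denote
the reversed edge by $\bar e$. Then:
\begin{enumerate}
\item[(i)] $g(D_e)=D_{ge}$ for all $g\in G$;
\item[(ii)] $D_{\bar e}=\Chat\setminus\Int D_e$;
\item[(iii)] if a reduced edge path of length at least two begins with $e$ and
ends with $f$, then $D_f\subset\Int D_e$.
\end{enumerate}
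Properties (i) and (ii) follow from the definition, and (iii) follows by
induction from $s(D_{s'})\subset\Int D_s$ for $s'\neq s^{-1}$.

Let $L$ and $L'$ be the axes of $X$ and $Z$ in $\mathcal T$.
The two elements are conjugate, so they translate their axes by the same
integer $k\geq1$.
Call an oriented edge $e$ \emph{outgoing} if it is not contained in $L$ and its
terminal vertex is farther from $L$ than its initial vertex.
If $e$ is outgoing, consider the path which begins with $\bar e$, descends to
$L$, runs along $L$ for $k$ steps, and then ascends until it has traversed
$Xe$. This path is reduced, so (i)--(iii) give
\begin{equation}\label{eqn:outgoing}
  X(D_e)=D_{Xe}\subset\Int D_{\bar e}=\Chat\setminus D_e .
\end{equation}

We claim that $L\cap L'$ has at most $k$ vertices.
Otherwise it contains two vertices at distance $k$.
One of $X^{\pm1}$ and one of $Z^{\pm1}$ map the first to the second, and so
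$Z=X^{\pm1}$ because the action is free.
But $Z\neq X$ by assumption, and no non-trivial element of a free group is
conjugate to its inverse. This proves the claim.

Let $I$ be the set of points of $L'$ which are nearest to $L$.
It is either $L\cap L'$ or a single vertex.
By the claim, we can number the vertices $v_j$ $(j\in\Zset)$ of $L'$
consecutively so that $Zv_j=v_{j+k}$ and $I\subset[v_0,v_{k-1}]$.
Then the edges
\[
  e=(v_0,v_{-1}),\qquad e'=(v_{k-1},v_k)
\]
are outgoing, and $Z\bar e=e'$.
By (i), (ii) and (\ref{eqn:outgoing}), the disks $D=D_e$ and $D'=D_{e'}$ have
the required properties.
\end{proof}

\subsection{J\o rgensen's inequality for classical Schottky groups}

\begin{proposition}\label{prop:lower}
If $X$ and $Y$ are non-commuting elements of a classical Schottky group of any
rank, then
\[
  J(X,Y)>2\cosh(\ell(X)/2).
\]
In particular, $J(G)>2$ for every classical Schottky group $G$ of rank two.
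\end{proposition}

\begin{proof}
Write $\beta=\beta(X)$, $\gamma=\gamma(X,Y)$ and $J=|\beta|+|\gamma|$.
We have $J\geq1$ by J\o rgensen's inequality, and $|\gamma-\beta|\leq J$.
By Lemmas~\ref{lem:disks} and~\ref{lem:tree} and equation (\ref{eqn:conj}),
\[
  4\cosh^2(\ell(X)/2)<J(X,YXY^{-1})=|\beta|+|\gamma||\gamma-\beta|
  \leq|\beta|J+|\gamma|J=J^2 .
\]
A Schottky group is convex cocompact, so its translation lengths are bounded
away from $0$. Hence the inequality $J>2$ stays strict after taking the
infimum over generating pairs.
\end{proof}

\section{The proof for the case $r>2$}\label{sec:upper}

\subsection{A family of classical Schottky groups}

For $0<\kappa<2$ and $t>1$, let $G_{\kappa,t}$ be the group generated by
\[
  A(z):=\kappa\,\frac{z-i}{z-it},\qquad B(z):=-A(-z).
\]

\begin{lemma}\label{lem:classical}
$G_{\kappa,t}$ is a classical Schottky group of rank two with free basis
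$A,B$.
\end{lemma}

\begin{proof}
For real $v$ we have $A(iv)=\kappa(v-1)/(v-t)$, so $A$ maps the extended
imaginary axis onto the extended real axis.
Choose $u$ with $\kappa/2<u<1$. Since $A(iv)\to\kappa$ as $v\to\infty$, we can
choose $v>t$ with $A(iv)<2u$. Then
\[
  0<A(iu)<\kappa<A(iv)<2u .
\]
Let $D$ be the disk with diameter $[iu,iv]$, and $D'$ the disk with diameter
$[A(iu),A(iv)]$.
As $A$ preserves right angles, it maps $\partial D$ onto $\partial D'$.
Its pole $it$ is in $\Int D$, so $A(\Chat\setminus\Int D)=D'$.
Therefore $B$ maps $\Chat\setminus\Int(-D)$ onto $-D'$.
Finally,
\[
  D\subset\{\im z\geq u\},\qquad D'\subset\{\re z>0,\ |\im z|<u\},
\]
so the four disks $\pm D$, $\pm D'$ are pairwise disjoint.
\end{proof}

Fix $\sigma$ with $\sigma^2=-i\kappa(t-1)$. We use the lifts
\[
  A=\frac1\sigma\begin{pmatrix}\kappa&-i\kappa\\1&-it\end{pmatrix},\qquad
  B=\frac1\sigma\begin{pmatrix}\kappa&i\kappa\\-1&-it\end{pmatrix},
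\]
and put $W:=AB^{-1}$. Then
\[
  x:=\tr A=\tr B=\frac{\kappa-it}{\sigma},\qquad
  y:=\tr W=\frac{2(t+1)}{t-1}>2 .
\]
From these values and (\ref{eqn:fricke}), we obtain
\begin{equation}\label{eqn:values}
  \beta(W)=\frac{16t}{(t-1)^2},\qquad
  \gamma(A,B)=-\frac{4i(\kappa+it)^2}{\kappa(t-1)^2}.
\end{equation}

\subsection{Traces of primitive elements}

An element of a free group is \emph{primitive} if it belongs to a free basis.
Every generating pair of a free group of rank two is a free basis, and by a
theorem of Nielsen \cite[Theorem 3.9]{MKS} the commutators of any two bases are
conjugate up to inversion.
So, if $G$ is a free Kleinian group with basis $A,B$, then
\begin{equation}\label{eqn:free}
  J(G)=|\gamma(A,B)|+\inf\{|\beta(C)| : C\in G\text{ is primitive}\}.
\end{equation}

As in \cite{YY}, we evaluate this infimum with the Markoff maps of Bowditch
\cite{Bo} and Tan--Wong--Zhang \cite{TWZ}.
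We need only the following facts.
Primitive elements, up to conjugacy and inversion, correspond to the vertices
$\Qset\cup\{\infty\}$ of the Farey triangulation.
Using the basis $W,B$, we arrange that $W$ corresponds to $\infty$ and $W^nB$
to $n\in\Zset$.
Let $\psi(q)$ be the trace of the class which corresponds to $q$.
If $(p,q,w)$ and $(p,q,w')$ are adjacent Farey triangles, then
\begin{equation}\label{eqn:edge}
  \psi(w)+\psi(w')=\psi(p)\psi(q).
\end{equation}

\begin{lemma}\label{lem:min}
If $t\geq11$, then $|\tr C|\geq y$ for every primitive $C\in G_{\kappa,t}$.
\end{lemma}

\begin{proof}
Since $\kappa<2$ and $t\geq11$,
\[
  |x|^2=\frac{\kappa^2+t^2}{\kappa(t-1)}>\frac{t+1}2\geq6
  >\Bigl(\frac{12}5\Bigr)^2\geq y^2 .
\]
As $\psi(\infty)=y$, it is enough to prove that $|\psi(q)|\geq|x|$ for all
$q\in\Qset$.

We have $\psi(0)=\psi(1)=x$ and $\psi(n+1)+\psi(n-1)=y\,\psi(n)$ with $y>2$.
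By induction, $\psi(n)/x$ is real and non-decreasing for $n\geq0$, and
$\psi(1-n)=\psi(n)$. This settles the case of integers.

Say that a Farey triangle $(p,q,w)$ is \emph{good at the edge $(p,q)$} if
\[
  \min\{|\psi(p)|,|\psi(q)|\}\geq|x|\quad\text{and}\quad
  |\psi(w)|\leq\max\{|\psi(p)|,|\psi(q)|\}.
\]
Each triangle $(n,n+1,\infty)$ is good at $(n,n+1)$.
If $(p,q,w)$ is good at $(p,q)$, then (\ref{eqn:edge}) and $|x|>2$ give
\[
  |\psi(w')|\geq|\psi(p)||\psi(q)|-|\psi(w)|\geq\max\{|\psi(p)|,|\psi(q)|\}.
\]
So the adjacent triangle $(p,q,w')$ is good at its two other edges.
Every non-integral rational number is reached after finitely many such steps,
which proves the lemma.
\end{proof}

\subsection{The J\o rgensen number}

\begin{proposition}\label{prop:upper}
For $0<\kappa<2$ and $t\geq11$, we have
\[
  J(G_{\kappa,t})=J(W,B)=\frac{4(t^2+4\kappa t+\kappa^2)}{\kappa(t-1)^2}.
\]
In particular, every $r>2$ is realized by a continuum of pairwise
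non-conjugate classical Schottky groups.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:min}, every primitive $C$ satisfies
$|\beta(C)|\geq|\tr C|^2-4\geq y^2-4=\beta(W)$.
The formula now follows from (\ref{eqn:values}) and (\ref{eqn:free}).

Let $r>2$. For fixed $t$, the right hand side tends to $\infty$ as
$\kappa\to0$, and to $2(t^2+8t+4)/(t-1)^2$ as $\kappa\to2$.
The latter number is less than $r$ for all large $t$.
For each such $t$ there is a $\kappa\in(0,2)$ with $J(G_{\kappa,t})=r$.
The minimum of $|\tr C|$ over the primitive elements is a conjugacy invariant
of the group, and it equals $2(t+1)/(t-1)$.
So different values of $t$ give non-conjugate groups.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} prove
Theorem~\ref{thm:main}. The group in (\ref{eqn:example}) is $G_{3/2,\,21}$.

\section{Schottky space and torsion-free groups}\label{sec:free}

\subsection{The J\o rgensen number on Schottky space}

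The Schottky groups are exactly the convex cocompact free Kleinian groups, and
their non-trivial finitely generated subgroups are again Schottky groups
\cite{Ch,Ms1}.
Let $\mathcal S\subset\PSL(2,\Cset)^2$ be the set of pairs which generate a
Schottky group of rank two. It is open and connected \cite{Ch}. We define
\[
  j_0:=\inf\{J(\langle A,B\rangle) : (A,B)\in\mathcal S\}.
\]

\begin{lemma}\label{lem:cont}
The function $(A,B)\mapsto J(\langle A,B\rangle)$ is continuous on
$\mathcal S$, and the infimum in (\ref{eqn:free}) is attained at each point of
$\mathcal S$.
\end{lemma}

\begin{proof}
Fix $P\in\mathcal S$. For a non-trivial reduced word $w$, let $\ell_w$ be the
function $\ell(w(A,B))$ on $\mathcal S$.
Locally it is the logarithm of the modulus of a holomorphic multiplier, so it
is positive and pluriharmonic.
By Harnack's inequality, $P$ has a compact neighborhood $N\subset\mathcal S$ on
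which $\ell_w\geq\ell_w(P)/2$ for all $w$.
We have $|\beta(w(A,B))|\geq4\sinh^2(\ell_w/2)$, and $|\beta(A)|$ is bounded on
$N$.
A convex cocompact group has only finitely many conjugacy classes of length
below a given bound.
Hence, up to conjugacy, only finitely many $w$ satisfy
$|\beta(w(A,B))|\leq|\beta(A)|$ somewhere on $N$.
So the infimum in (\ref{eqn:free}) is, on $N$, the minimum of finitely many
continuous functions.
\end{proof}

\begin{proposition}\label{prop:interval}
The J\o rgensen numbers of the Schottky groups of rank two form the interval
$(j_0,\infty)$.
\end{proposition}

\begin{proof}
They form an interval by Lemma~\ref{lem:cont}, and it is unbounded by
Proposition~\ref{prop:upper}. We show that it has no least element.
Let $G$ be a Schottky group of rank two, and choose generators with
$J(G)=J(X,Y)$.
Normalize so that $X$ is diagonal and
$Y=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.
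Since $X$ and $YXY^{-1}$ have no common fixed point, $abc\neq0$.
Replace $b$ by $(1-\varepsilon)b$, and adjust $d$ to keep the determinant equal
to $1$.
For small $\varepsilon>0$ the new pair is in $\mathcal S$, and
$J(X,Y)=|\beta(X)|(1+|bc|)$ has decreased.
\end{proof}

\subsection{Torsion-free groups}

We use the density theorem of Namazi--Souto \cite{NS} and Ohshika
\cite[Theorem 1.1]{Oh}: a finitely generated torsion-free Kleinian group is an
algebraic limit of geometrically finite groups which are isomorphic to it and
have no rank one cusps.
For a free group, the approximating groups are Schottky groups.

\begin{proposition}\label{prop:infvol}
If $G$ is a torsion-free non-elementary two generator Kleinian group of
infinite covolume, then $J(G)\geq j_0$.
\end{proposition}

\begin{proof}
We first recall the well-known reason why $G$ is free.
Let $N$ be a compact core of $\Hset^3/G$; it has no boundary spheres.
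If $\partial N$ were empty or consisted of tori, the volume would be finite,
since $G$ is non-elementary.
Hence $\chi(N)=\chi(\partial N)/2\leq-1$.
As $N$ is homotopy equivalent to a finite $2$-complex, $G$ has a presentation
with at least two more generators than relators.
By a theorem of Magnus \cite{Mg}, a two generator group with such a
presentation is free of rank two.

By the density theorem, each generating pair $(X,Y)$ of $G$ is a limit of pairs
$(X_n,Y_n)\in\mathcal S$. Therefore $J(X,Y)=\lim J(X_n,Y_n)\geq j_0$.
\end{proof}

\subsection{The lower bound for $j_0$}

The $\log3$ theorem of Culler and Shalen \cite[Theorem 9.1]{CS} implies that,
if two isometries generate a Schottky group of rank two, then each point of
$\Hset^3$ is moved a distance at least $\log3$ by one of them.

\begin{proposition}\label{prop:43}
We have $j_0\geq4/3$.
\end{proposition}

\begin{proof}
Let $(X,Y)\in\mathcal S$. Then $X$ and $X'=YXY^{-1}$ generate a Schottky group
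of rank two.
Let $\delta$ be the distance between their axes, and $p$ a point at distance
$\delta/2$ from both.
If $\ell+i\theta$ is the complex translation length of $X$, then $X$ and $X'$
both move $p$ by the distance $d$ given by
\[
  \sinh^2\frac d2=\sinh^2\frac\ell2\,\cosh^2\frac\delta2
  +\sin^2\frac\theta2\,\sinh^2\frac\delta2 .
\]
Since $|\beta(X)|=4\sinh^2(\ell/2)+4\sin^2(\theta/2)$, Lemma~\ref{lem:axis} and
the $\log3$ theorem give
\[
  J(X,Y)\geq|\beta(X)|\cosh^2\frac\delta2\geq4\sinh^2\frac d2
  \geq4\sinh^2\frac{\log3}2=\frac43.\qedhere
\]
\end{proof}

\subsection{The Riley slice}

For $\mu\in\Cset\setminus\{0\}$, set
\[
  X=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
  X_\mu=\begin{pmatrix}1&0\\\mu&1\end{pmatrix}.
\]
The \emph{Riley slice} $\mathcal R$ is the set of $\mu$ for which
$\langle X,X_\mu\rangle$ is discrete and free, and the quotient of its ordinary
set is a four times punctured sphere.
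These groups are geometrically finite. See \cite{KS,KoS}.

\begin{lemma}\label{lem:riley}
For each $\mu\in\mathcal R$, there is a $Y$ such that $\langle X,Y\rangle$ is
discrete and free of rank two, and $J(X,Y)=|\mu|$.
\end{lemma}

\begin{proof}
We use a Klein--Maskit combination (see \cite{Ms2}).
The involution $\phi(z)=1/(\mu z)$ conjugates $X$ to $X_\mu$.
Hence $\Gamma=\langle X,\phi\rangle$ is discrete, it is the free product
$\langle X\rangle*\langle\phi\rangle$, and it contains
$\langle X,X_\mu\rangle$ with index two.
If $g\in\Gamma$ fixes $\infty$, then $gXg^{-1}$ commutes with $X$, which in the
free product forces $g\in\langle X\rangle$.
Since $\Gamma$ is geometrically finite, the finite part of its limit set is
compact modulo $\langle X\rangle$. So it lies in a strip $|\im z|\leq M$. Put
\begin{gather*}
  V=\{|\im z|<M+1\},\qquad E=\{M+1<\im z<M+2\},\\
  U=\{|\im z|>M+2\},\qquad T(z)=z+(2M+4)i .
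\end{gather*}
Then $T^k(V\cup E)\subset U$ for all $k\neq0$.
Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Gamma\setminus\langle X\rangle$.
The Shimizu--Leutbecher lemma gives $|c|\geq1$, the points $g^{\pm1}(\infty)$
are finite limit points, and
\[
  |g(z)-g(\infty)|\cdot|z-g^{-1}(\infty)|=|c|^{-2}\leq1 .
\]
Hence $g(U\cup E)\subset V$.

Consider the abstract group
$K=(\langle X\rangle\times\langle T\rangle)*\langle\phi\rangle$.
Each element of $K\setminus\langle X\rangle$ has the form $h_1\cdots h_nX^m$
with $n\geq1$, where the $h_j$ are alternately non-trivial powers of $T$ and
elements of $\Gamma\setminus\langle X\rangle$.
Such an element maps the open set $E$ into $U$ or $V$, and so off itself.
Therefore $K$ acts faithfully, as a discrete group.

Put $Y=\phi T$, and expand a reduced word in $X$ and $Y$ in $K$.
Between two consecutive letters $\phi$ there stands $TX^m$, or $X^mT^{-1}$, or
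$X^m$ with $m\neq0$.
None of these is trivial, so $X$ and $Y$ generate a free group of rank two.
Finally, $YXY^{-1}=X_\mu$, and thus $J(X,Y)=|\tr XX_\mu^{-1}-2|=|\mu|$.
\end{proof}

\begin{proposition}\label{prop:53}
We have $j_0\leq\inf\{|\mu|:\mu\in\mathcal R\}<5/3$.
\end{proposition}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:riley} and
Proposition~\ref{prop:infvol}.
By Keen and Series \cite{KS,KoS}, each rational pleating ray ends at a point of
$\partial\mathcal R$ where the corresponding Farey word has trace $-2$.
For the slope $3/5$ this trace is $2-\mu(1-\mu+\mu^2)^2$; see
\cite[Table 1]{EMS}. So $\partial\mathcal R$ contains a root of
\[
  \mu(1-\mu+\mu^2)^2-4=(\mu^2+\mu+1)(\mu^3-3\mu^2+5\mu-4).
\]
The roots of the quadratic factor have modulus $1$.
The cubic factor is strictly increasing on the real line, negative at $36/25$
and positive at $3/2$.
The product of its roots is $4$, so its non-real roots have modulus less than
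$\sqrt{4\cdot25/36}=5/3$.
Thus all five roots have modulus less than $5/3$.
\end{proof}

By Mostow--Prasad rigidity, there are only countably many conjugacy classes of
Kleinian groups of finite covolume.
Hence Propositions~\ref{prop:interval}, \ref{prop:infvol}, \ref{prop:43}
and~\ref{prop:53} prove Theorem~\ref{thm:free}.

Marden \cite{Mr} proved that non-classical Schottky groups exist, and Yamamoto
\cite{Ym} constructed an example.
Proposition~\ref{prop:lower} gives a test for them in terms of two traces, and
Theorem~\ref{thm:free} shows that the test is not vacuous.

\begin{corollary}
A Schottky group which contains non-commuting elements $X,Y$ with
$J(X,Y)\leq2$ is not classical.
Every $r$ with $5/3\leq r\leq2$ is realized by a Schottky group of rank two,
and every Schottky group which realizes it is non-classical.
\end{corollary}

\begin{question}\label{q:j0}
Is $j_0$ equal to the distance from the origin to the Riley slice?
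The numerical value of the $4/7$ cusp in \cite[Table 1]{EMS} indicates that
this distance is less than $1.64$.
\end{question}

\section{Fuchsian groups}\label{sec:fuchs}

For $s\geq1$, let $F_s$ be the group generated by
\[
  P=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
  Q=\begin{pmatrix}0&1/s\\-s&-1\end{pmatrix},
\]
which have order two and three in $\PSL(2,\Cset)$. Put $\tau=s+1/s$.
The next proposition contains Theorem~\ref{thm:fuchs}.

\begin{proposition}
$F_s$ is a Fuchsian group isomorphic to $\PSL(2,\Zset)$, and
\[
  J(F_s)=\min\{2\tau^2-7,\ \tau^2\}.
\]
In particular, $J(F_s)$ takes every value $r\geq1$.
\end{proposition}

\begin{proof}
We have
\[
  PQ=\begin{pmatrix}s&1\\0&1/s\end{pmatrix},\qquad
  -PQ^{-1}=\begin{pmatrix}s&0\\1&1/s\end{pmatrix}.
\]
A product of $n\geq1$ of these two matrices has non-negative entries, is not
diagonal, and has trace at least $s^n+s^{-n}\geq\tau$.
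Each element of the free product $\langle P\rangle*\langle Q\rangle$ is
conjugate into a factor or to such a product.
Hence $F_s$ is this free product, which is isomorphic to $\PSL(2,\Zset)$, and
\begin{equation}\label{eqn:gap}
  |\beta(C)|\geq\min\{\tau^2-4,\ 3\}\qquad\text{for all }C\in F_s,\ C\neq id.
\end{equation}
For $s>1$ this shows that $F_s$ is discrete, and $F_1\subset\PSL(2,\Zset)$.

By the Grushko--Neumann theorem \cite{MKS}, every generating pair of $F_s$ is
Nielsen equivalent to a pair of elements of the factors, and hence to $(P,Q)$.
Nielsen transformations preserve the trace of the commutator, so every
generating pair has $\gamma=\gamma(P,Q)=\tau^2-3$.
The generating pairs $(PQ,P)$ and $(Q,P)$ have $|\beta(PQ)|=\tau^2-4$ and
$|\beta(Q)|=3$. Together with (\ref{eqn:gap}), this gives the formula.
As $\tau$ runs over $[2,\infty)$, its right hand side runs over $[1,\infty)$.
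\end{proof}

\end{document}
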